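\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\Sp}{{\bf S}^{N-1}}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the decay estimates in Lorentz spaces\\
for Schr\"odinger heat semigroups\\ with inverse square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishige and Tateishi proved sharp upper bounds in Lorentz spaces for
$\partial_t^je^{-tH}$ and $\partial_t^j\nabla e^{-tH}$, where $H=-\Delta+V$ is nonnegative
and $V$ is a radial inverse square potential.
We give a short proof of their theorem, in which one ordinary differential inequality at a fixed time
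replaces the expansion in spherical harmonics and the parabolic supersolutions.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The decay of the heat semigroup of a nonnegative Schr\"odinger operator $H=-\Delta+V$
is governed by the positive harmonic functions of $H$.
See Simon~\cite{S} and Davies and Simon~\cite{DS} for Lebesgue spaces,
and Ioku, Ishige and Yanagida~\cite{IIY} for Lorentz spaces.
Spatial derivatives are harder to control.
They were studied in the exterior of a ball by Ishige and Kabeya~\cite{IK},
and in $\R^N$ by Ishige and Tateishi~\cite{IT1,IT2}.
Our aim is to prove the main theorem of \cite{IT1} by a simpler method.

Let $N\ge2$ and $\lambda_*:=-(N-2)^2/4$. We consider potentials satisfying
\begin{equation}
\tag{V}
\left\{
\begin{array}{ll}
{\rm (i)} & V=V(|x|),\quad V\in C^1((0,\infty));\vspace{3pt}\\
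{\rm (ii)} & r^2V(r)=\lambda_1+O(r^{\rho_1})\ \mbox{ as $r\to+0$},\quad
r^2V(r)=\lambda_2+O(r^{-\rho_2})\ \mbox{ as $r\to\infty$},
\end{array}
\right.
\end{equation}
with $\lambda_1,\lambda_2\ge\lambda_*$ and $\rho_1,\rho_2>0$.
We always suppose that $H$ is nonnegative on $C_c^\infty(\R^N\setminus\{0\})$.
One calls $H$ \emph{subcritical} if, for each $W\in C_c(\R^N)$,
the operator $H-\epsilon W$ is still nonnegative for small $\epsilon>0$, and \emph{critical} otherwise.
Put
$$
A^\pm_\lambda:=\frac{-(N-2)\pm\sqrt{(N-2)^2+4\lambda}}{2},\qquad
A_1:=A^+_{\lambda_1},\qquad
A_2:=\begin{cases}A^+_{\lambda_2}&\mbox{if $H$ is subcritical},\\
A^-_{\lambda_2}&\mbox{if $H$ is critical}.\end{cases}
$$
Let $\beta:=1$ if $H$ is subcritical and $\lambda_2=\lambda_*$, and $\beta:=0$ otherwise.
By \cite[Theorem~1.1]{IKO}, there is a unique radial solution $h=h(|x|)$ of $Hh=0$ in $\R^N\setminus\{0\}$
with $h(r)/r^{A_1}\to1$ as $r\to+0$. It is positive, and
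\begin{equation}
\label{eq:1.1}
h(r)=c\,r^{A_2}(\log r)^\beta(1+o(1))\quad\mbox{as}\quad r\to\infty
\end{equation}
for some $c>0$. This function is denoted by $h_0$ in \cite{IT1}. As there, we assume:
\begin{equation}
\tag{N'}
\mbox{$H$ is subcritical,\quad or\quad $H$ is critical and $A_2>-N/2$.}
\end{equation}

Let $\Lambda$ be the set of $(p,q,\sigma,\theta)\in[1,\infty]^4$ such that $p\le q$ and
$$
\sigma=p\ \mbox{ if }p\in\{1,\infty\},\qquad
\theta=q\ \mbox{ if }q\in\{1,\infty\},\qquad
\sigma\le\theta\ \mbox{ if }p=q.
$$
We write $\|T\|_{(L^{p,\sigma}\to L^{q,\theta})}$ for the supremum of $\|T\phi\|_{L^{q,\theta}}$
over $\phi\in C_c(\R^N)$ with $\|\phi\|_{L^{p,\sigma}}=1$.
The exponents conjugate to $p$ and $\sigma$ are $p'$ and $\sigma'$.
The open ball with center $x$ and radius $R$ is $B(x,R)$, and $B_R:=B(0,R)$.
The following statements are Theorem~1.1 and Corollary~1.1 of \cite{IT1}.

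\begin{theorem}
\label{Theorem:1.1}
Under {\rm (V)} and {\rm (N')}, for every $(p,q,\sigma,\theta)\in\Lambda$, $j\in\{0,1,2,\dots\}$ and $\ell\in\{0,1\}$
there is $C>0$ such that, for all $t>0$,
\begin{equation}
\label{eq:1.2}
\|\partial_t^j\nabla^\ell e^{-tH}\|_{(L^{p,\sigma}\to L^{q,\theta})}
\le Ct^{-\frac N2-j}\frac{\|h\|_{L^{p',\sigma'}(B_{\sqrt t})}}{h(\sqrt t)}
\left(\frac{\|\nabla^\ell h\|_{L^{q,\theta}(B_{\sqrt t})}}{h(\sqrt t)}+t^{\frac N{2q}-\frac\ell2}\right).
\end{equation}
\end{theorem}

\begin{corollary}
\label{Corollary:1.1}
Under the same hypotheses, for all $t>0$,
$$
\|e^{-tH}\|_{(L^{p,\sigma}\to L^{q,\theta})}
\le Ct^{-\frac N2}\frac{\|h\|_{L^{p',\sigma'}(B_{\sqrt t})}\|h\|_{L^{q,\theta}(B_{\sqrt t})}}{h(\sqrt t)^2}.
$$
\end{corollary}

\begin{remark}
\rm
(i) The right-hand sides may be infinite.
For $j=0$ the matching lower bounds are in \cite[Theorem~1.1]{IT2}.

\noindent
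(ii) In \cite{IT1} it is also assumed that $r^3V'(r)$ is bounded. We do not need this.
\end{remark}

Like the proof in \cite{IT1}, ours starts from the Gaussian upper bound for the heat kernel due to
Ishige, Kabeya and Ouhabaz~\cite{IKO}, and treats the regions $|x|\ge\sqrt t$ and $|x|<\sqrt t$ separately.
The difficulty is the gradient in the second region.
There the Gaussian bound and interior regularity control it only by a multiple of $h(|x|)/|x|$,
which is too weak even for $V=0$.
In \cite{IT1} the solution is expanded in spherical harmonics, and each mode $k$ has its own harmonic function $h_k$.
That proof needs estimates of $h_k$ and $h_k'$ uniform in $k$, supersolutions in parabolic cones for every mode,
a summation over the modes, and a case analysis according to the behavior of $h$ at $0$ and at infinity.
The sequel \cite{IT2} builds on the same scheme.

We use none of these steps. We fix $t=R^2$ and regard the heat equation as an elliptic equation.
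The main point (Proposition~\ref{Proposition:4.1}) is that the bounds $|u|\le h$ and $|Hu|\le R^{-2}h$ in $B_{2R}$ alone imply
$$
|\nabla u(x)|\le|h'(|x|)|+C\frac{h(R)}{R}+C\sup_{|x|<s<R}\frac1s\int_{|x|}^s|h'(\tau)|\,d\tau,
\qquad 0<|x|<R.
$$
Hardy's inequality then handles the last term in all of the Lorentz spaces.
The pointwise bound comes from a differential inequality for the $L^2$ norm on spheres of the nonradial part of $u/h$.

Differential inequalities for $L^2$ norms on spheres go back to Carleman~\cite{C}.
Maz'ya and McOwen~\cite{MM} study Lipschitz regularity at a point by splitting off spherical means
and reducing to ordinary differential equations.
The auxiliary function $F$ of Section~4 is, up to a constant factor, the function $f_0$ of \cite[Lemma~4.2]{IT1}.
The radius $\rho$ of that section is analogous to the critical radius of Shen~\cite{Sh}.
Apart from textbook facts, the only results used without proof are Theorems~1.1 and 1.3 of \cite{IKO}.
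Both are also taken as known in \cite{IT1}, and neither concerns derivatives of the heat kernel.

Section~2 collects these tools.
In Section~3 we derive the consequences of the Gaussian bound.
Section~4 contains the elliptic gradient estimate, and Section~5 combines the two.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
From now on (V) and (N') are in force, and all functions are real-valued.
Constants $C$ depend only on $N$, $V$, $j$ and the Lorentz exponents.
We write $f\asymp g$ if $C^{-1}g\le f\le Cg$.

\subsection{Lorentz spaces}
For $(p,p,\sigma,\sigma)\in\Lambda$, let
$\|f\|_{L^{p,\sigma}}:=\|s^{1/p}f^*(s)\|_{L^\sigma((0,\infty),ds/s)}$,
where $f^*$ is the nonincreasing rearrangement of $f$.
Norms on a subset of $\R^N$ are defined by extension by zero.
We use the following standard facts (see \cite[Chapter~4]{BS}).
The quantity $\|\cdot\|_{L^{p,\sigma}}$ is equivalent to a rearrangement invariant Banach function norm,
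so Minkowski's integral inequality holds up to a constant. Moreover,
$$
\|fg\|_{L^1}\le C\|f\|_{L^{p,\sigma}}\|g\|_{L^{p',\sigma'}},\quad
\|f(\lambda\,\cdot)\|_{L^{p,\sigma}}=\lambda^{-\frac Np}\|f\|_{L^{p,\sigma}},\quad
\|\chi_E\|_{L^{p,\sigma}}\asymp|E|^{\frac1p},
$$
and $L^{p,\sigma}\cap L^\infty\subset L^{q,\theta}$ continuously for $(p,q,\sigma,\theta)\in\Lambda$.

Let $G_R(x):=R^{-N}e^{-|x|/R}$.
By the inequalities of Minkowski and H\"older, convolution with $G_1$ maps $L^{p,\sigma}$ boundedly into
$L^{p,\sigma}\cap L^\infty$. Hence, by scaling,
\begin{equation}
\label{eq:2.1}
\|G_R*f\|_{L^{q,\theta}}\le CR^{\frac Nq-\frac Np}\|f\|_{L^{p,\sigma}}
\qquad\mbox{for}\quad(p,q,\sigma,\theta)\in\Lambda,\quad R>0.
\end{equation}

\subsection{The harmonic function and the heat kernel}
We have $h(r)\asymp r^{A_1}$ on $(0,1]$ and, by \eqref{eq:1.1}, $h(r)\asymp r^{A_2}(1+\log r)^\beta$ on $[1,\infty)$.
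Here $A_1\ge-(N-2)/2$ and $A_2>-N/2$. It follows that
\begin{align}
\label{eq:2.2}
& h(s)\asymp h(r)\qquad\mbox{for}\quad r/2\le s\le2r,\\
\label{eq:2.3}
& \int_0^rs^{N-1}h(s)^2\,ds\le Cr^Nh(r)^2\qquad\mbox{for}\quad r>0,\\
\label{eq:2.4}
& \int_0^1s^{1-N}h(s)^{-2}\,ds=\infty.
\end{align}
For \eqref{eq:2.3}, choose $a<N/2$ with $a\ge\max\{-A_1,-A_2\}$.
Then $r^ah(r)$ is comparable to a nondecreasing function, so $h(s)\le C(r/s)^ah(r)$ for $s\le r$, and we integrate.
Applying \eqref{eq:2.2} on $B_R\setminus B_{R/2}$, we also get
\begin{equation}
\label{eq:2.5}
\|h\|_{L^{p,\sigma}(B_R)}\ge C^{-1}R^{\frac Np}h(R)\qquad\mbox{for}\quad(p,p,\sigma,\sigma)\in\Lambda,\quad R>0.
\end{equation}

The letter $H$ denotes both the differential expression in $\R^N\setminus\{0\}$ and its Friedrichs extension.
The semigroup $e^{-tH}$ is the same as in \cite{IT1}, where it is defined through the form $\int|\nabla w|^2h^2\,dx$,
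because \eqref{eq:2.4} says that the origin has zero capacity for this form.
Its kernel $K(x,y,t)$ is symmetric and is continuous for $x,y\ne0$.
By \cite[Theorem~1.3]{IKO}, under (V) and (N'),
\begin{equation}
\label{eq:2.6}
0<K(x,y,t)\le Ct^{-\frac N2}m_t(x)m_t(y)\exp\left(-\frac{|x-y|^2}{Ct}\right),
\qquad m_t(x):=\frac{h(\min\{|x|,\sqrt t\})}{h(\sqrt t)},
\end{equation}
for $x,y\ne0$ and $t>0$.

Finally, we recall the interior gradient estimate. If $0<d\le|x|/2$ and $z\in C^2(B(x,d))$, then
\begin{equation}
\label{eq:2.7}
|\nabla z(x)|\le\frac Cd\left(d^{-N}\int_{B(x,d)}z^2\,dy\right)^{1/2}+Cd\sup_{B(x,d)}|Hz|.
\end{equation}
Indeed, $|V|\le Cd^{-2}$ in $B(x,d)$.
The local boundedness theorem \cite[Theorem~8.17]{GT} therefore bounds $d^{-1}\sup_{B(x,d/2)}|z|$ by the right-hand side.
The gradient estimate for Poisson's equation \cite[Theorem~3.9]{GT}, applied to $\Delta z=Vz-Hz$ in $B(x,d/2)$, gives \eqref{eq:2.7}.

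%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates of $\partial_t^je^{-tH}\phi$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $(p,q,\sigma,\theta)\in\Lambda$, $\phi\in C_c(\R^N)$ and $t>0$. Set
\begin{equation}
\label{eq:3.1}
R:=\sqrt t,\qquad u_j:=\partial_t^je^{-tH}\phi,\qquad
M:=R^{-N}\frac{\|h\|_{L^{p',\sigma'}(B_R)}}{h(R)}\|\phi\|_{L^{p,\sigma}}.
\end{equation}
Then $Hu_j=-u_{j+1}$. Since $V\in C^1((0,\infty))$, elliptic regularity gives $u_j\in C^2(\R^N\setminus\{0\})$ for all $j$.
This section is devoted to the following two bounds.

\begin{proposition}
\label{Proposition:3.1}
Suppose that $M<\infty$. For $j\in\{0,1,2,\dots\}$ and $\ell\in\{0,1\}$,
\begin{itemize}
\item[{\rm (a)}] $\|\nabla^\ell u_j\|_{L^{q,\theta}(\R^N\setminus B_R)}\le CMR^{-2j}R^{\frac Nq-\ell}$;
\item[{\rm (b)}] $|u_j|+R^2|Hu_j|\le CMR^{-2j}\,h/h(R)$ in $B_{2R}\setminus\{0\}$.
\end{itemize}
\end{proposition}

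Upper bounds for a heat kernel are known to pass to its time derivatives (see Davies~\cite{D}).
We include a proof of the form that we need.

\begin{lemma}
\label{Lemma:3.1}
For $j\in\{0,1,2,\dots\}$, $x,y\ne0$ and $t=R^2>0$,
$$
|\partial_t^jK(x,y,t)|\le CR^{-2j}m_t(x)m_t(y)G_R(x-y).
$$
\end{lemma}
{\bf Proof.}
Put $k(s):=K(x,y,s)$ and $P:=R^{-N}m_t(x)m_t(y)$, and let $\|\cdot\|_\infty$ be the supremum norm on $[t,2t]$.
By \eqref{eq:2.2}, \eqref{eq:2.6} and the inequality $\xi^2/C\ge2\xi-C$,
$$
\|k\|_\infty\le CPe^{-2|x-y|/R}.
$$
For $s>t/2$ the semigroup property gives
$$
k(s)=\left(e^{-(s-t/2)H}K(x,\cdot,t/4),\,K(y,\cdot,t/4)\right)_{L^2}.
$$
Here $\|K(x,\cdot,t/4)\|_{L^2}^2=K(x,x,t/2)\le CR^{-N}m_t(x)^2$, and likewise for $y$.
By the spectral theorem $\|H^{2j}e^{-\tau H}\|_{L^2\to L^2}\le C\tau^{-2j}$, so $t^{2j}\|k^{(2j)}\|_\infty\le CP$.
The Landau--Kolmogorov inequality on $[t,2t]$ now yields
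$$
t^j\|k^{(j)}\|_\infty\le C\|k\|_\infty^{1/2}\left(\|k\|_\infty+t^{2j}\|k^{(2j)}\|_\infty\right)^{1/2}
\le CPe^{-|x-y|/R}.\qquad\Box
$$

\noindent
{\bf Proof of Proposition~\ref{Proposition:3.1}.}
Let $U:=G_R*(m_t|\phi|)$. By Lemma~\ref{Lemma:3.1}, applied to $j$ and $j+1$, and by the form of $G_R$,
\begin{equation}
\label{eq:3.2}
|u_j|+R^2|Hu_j|\le CR^{-2j}m_tU,\qquad U(y)\le e^{|x-y|/R}\,U(x).
\end{equation}
We have $\|m_t\phi\|_{L^1(B_R)}\le CR^NM$ by H\"older's inequality, and $m_t=1$ outside $B_R$.
Also $\|\phi\|_{L^{p,\sigma}}\le CR^{N/p}M$ by \eqref{eq:2.5} for the exponents $(p',\sigma')$.
Apply \eqref{eq:2.1} with exponents $(1,q,1,\theta)$ to the part of $m_t|\phi|$ in $B_R$,
and with exponents $(p,q,\sigma,\theta)$ to the rest. This gives
\begin{equation}
\label{eq:3.3}
\|U\|_{L^{q,\theta}}\le CMR^{\frac Nq}.
\end{equation}
The choice $q=\theta=\infty$ is always admissible, so $U\le CM$.
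Since $m_t\le Ch/h(R)$ in $B_{2R}\setminus\{0\}$, assertion~(b) follows from \eqref{eq:3.2}.

If $|x|\ge R$, then $m_t\le C$ and $U\le CU(x)$ in $B(x,R/2)$.
Hence \eqref{eq:3.2} and \eqref{eq:2.7} with $d=R/2$ give $|\nabla^\ell u_j(x)|\le CR^{-2j-\ell}U(x)$.
Together with \eqref{eq:3.3}, this proves (a).
$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gradient estimates in a ball}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The following elliptic estimate is the core of the proof. Its constants do not depend on $R$.

\begin{proposition}
\label{Proposition:4.1}
Let $R>0$, and let $u\in C^2(B_{2R}\setminus\{0\})$ satisfy $|u|\le h$ and $|Hu|\le R^{-2}h$.
Then, for $0<r=|x|<R$,
\begin{equation}
\label{eq:4.1}
|\nabla u(x)|\le|h'(r)|+C\frac{h(R)}R+CT(r),\qquad
T(r):=\sup_{r<s<R}\frac1s\int_r^s|h'(\tau)|\,d\tau.
\end{equation}
Furthermore, for $(q,q,\theta,\theta)\in\Lambda$,
\begin{equation}
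\label{eq:4.2}
\|\nabla u\|_{L^{q,\theta}(B_R)}\le C\|\nabla h\|_{L^{q,\theta}(B_R)}+Ch(R)R^{\frac Nq-1}.
\end{equation}
\end{proposition}

We work in polar coordinates $(s,\omega)\in(0,2R)\times\Sp$ with the operator
$$
Lw:=-\frac{H(hw)}h=\Delta w+2\frac{h'}h\partial_sw
=\frac{\partial_s(s^{N-1}h^2\partial_sw)}{s^{N-1}h^2}+\frac{\Delta_{\Sp}w}{s^2}.
$$
Define the radial function
$$
F(s):=R^{-2}\int_0^s\tau^{1-N}h(\tau)^{-2}\left(\int_0^\tau\xi^{N-1}h(\xi)^2\,d\xi\right)d\tau.
$$
By \eqref{eq:2.3},
\begin{equation}
\label{eq:4.3}
LF=R^{-2},\qquad0\le F'(s)\le CsR^{-2},\qquad0\le F(s)\le Cs^2R^{-2}.
\end{equation}
The singularity at the origin enters only through the next observation.

\begin{lemma}
\label{Lemma:4.1}
If a bounded radial function $\mu\in C^2((0,2R))$ satisfies $L\mu\ge0$, then $\mu'\ge0$.
\end{lemma}
{\bf Proof.}
The function $s^{N-1}h^2\mu'$ is nondecreasing.
If it were negative at some point, then $\mu'\le-cs^{1-N}h^{-2}$ near $s=0$ for some $c>0$.
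By \eqref{eq:2.4}, $\mu$ would be unbounded.
$\Box$
\vspace{5pt}

\noindent
{\bf Proof of Proposition~\ref{Proposition:4.1}.}
Put $w:=u/h$, so that $|w|\le1$ and $|Lw|\le R^{-2}$.
Let $\bar w(s)$ be the mean of $w(s,\cdot)$ over $\Sp$, and let $v:=w-\bar w$.
Since $L$ commutes with taking the mean, $|\bar w|\le1$ and $|L\bar w|\le R^{-2}$.
Lemma~\ref{Lemma:4.1} applies to $F\pm\bar w$ and gives
\begin{equation}
\label{eq:4.4}
|\bar w'(s)|\le F'(s)\le CsR^{-2}.
\end{equation}
It remains to control $v$.
\vspace{3pt}

\noindent
\underline{Step 1}: A differential inequality.
Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and the norm of $L^2(\Sp)$ for the normalized surface measure.
For $\epsilon>0$ set
$$
n(s):=\left(\|v(s,\cdot)\|^2+\epsilon^2\right)^{1/2},\qquad\mu:=n-\epsilon+F.
$$
Since $\|v\|\le1$, we have $0\le\mu\le C$. Here and below $C$ is independent of $\epsilon$.
Differentiating $n^2$ twice and integrating by parts on the sphere, we find
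$$
nLn+(n')^2=\frac12L(n^2)=\|\partial_sv\|^2+s^{-2}\|\nabla_{\Sp}v\|^2+(v,Lv).
$$
From $nn'=(v,\partial_sv)$ we get $|n'|\le\|\partial_sv\|$.
Since $v$ has mean zero, $(v,Lv)=(v,Lw)\ge-R^{-2}n$.
For the same reason, Poincar\'e's inequality on the sphere gives
$$
\|\nabla_{\Sp}v\|^2\ge(N-1)\|v\|^2\ge(N-1)\,n(n-\epsilon).
$$
Therefore $Ln\ge(N-1)s^{-2}(n-\epsilon)-R^{-2}$, that is,
\begin{equation}
\label{eq:4.5}
L\mu\ge\frac{N-1}{s^2}(\mu-F)\ge0.
\end{equation}
By Lemma~\ref{Lemma:4.1}, $\mu'\ge0$. Now put
$$
\eta:=\mu'+\frac{N-1}s\mu,
$$
so that $0\le\mu'\le\eta$. By \eqref{eq:4.5} and \eqref{eq:4.3},
\begin{equation}
\label{eq:4.6}
\eta'=L\mu-\frac{N-1}{s^2}\mu-2\frac{h'}h\mu'\ge-2\frac{|h'|}h\eta-CR^{-2}.
\end{equation}

\noindent
\underline{Step 2}: Integration of \eqref{eq:4.6}.
Fix $r\in(0,R)$, and let $\rho$ be the largest number in $(r,R]$ such that
$$
\int_r^\rho\frac{|h'|}h\,d\tau\le1.
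$$
We claim that $\mu(2r)\le Cr/\rho$.
This is clear if $\rho\le4r$, because $\mu\le C$.
Let $\rho>4r$. Since $0\le\mu\le C$, the mean value theorem provides $s_0\in(\rho/2,\rho)$ with $\mu'(s_0)\le C/\rho$,
and hence $\eta(s_0)\le C/\rho$.
On $[2r,s_0]$ the function $E(s):=\exp(2\int_{2r}^s|h'|/h\,d\tau)$ lies between $1$ and $e^2$,
and $(E\eta)'\ge-CR^{-2}$ by \eqref{eq:4.6}. Thus
$$
\frac{N-1}{2r}\mu(2r)\le\eta(2r)\le e^2\eta(s_0)+C\rho R^{-2}\le\frac C\rho,
$$
as claimed. Since $\|v\|\le\mu+\epsilon$ and $\mu$ is nondecreasing, letting $\epsilon\to0$ we obtain
\begin{equation}
\label{eq:4.7}
\|v(s,\cdot)\|\le C\frac r\rho\qquad\mbox{for}\quad0<s\le2r.
\end{equation}

\noindent
\underline{Step 3}: Proof of \eqref{eq:4.1}.
Let $|x|=r$ and write $u=h\bar w+hv$. Note that $rR^{-2}\le1/\rho$. By \eqref{eq:4.4},
$$
|\nabla(h\bar w)(x)|\le|h'(r)|+C\frac{h(r)}\rho.
$$
Next, $|H(hv)|=h|Lv|\le2R^{-2}h$.
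We apply \eqref{eq:2.7} to $z=hv$ with $d=r/2$, and use \eqref{eq:2.2} and \eqref{eq:4.7}:
$$
|\nabla(hv)(x)|\le Ch(r)\left(\frac1\rho+\frac r{R^2}\right)\le C\frac{h(r)}\rho.
$$
The choice of $\rho$ ensures that $h(r)\le e\,h(\tau)$ for $r\le\tau\le\rho$.
If $\rho=R$, then $h(r)/\rho\le e\,h(R)/R$.
If $\rho<R$, then $\int_r^\rho|h'|/h\,d\tau=1$, and so
$$
\frac{h(r)}\rho=\frac1\rho\int_r^\rho\frac{h(r)}{h(\tau)}|h'(\tau)|\,d\tau\le e\,T(r).
$$
This proves \eqref{eq:4.1}.
\vspace{3pt}

\noindent
\underline{Step 4}: Proof of \eqref{eq:4.2}.
Let $g:=|\nabla h|\chi_{B_R}$.
By \eqref{eq:4.1} it is enough to show that $\|T(|\cdot|)\|_{L^{q,\theta}(B_R)}\le C\|g\|_{L^{q,\theta}}$.
For $q=\infty$ this is immediate from the definition of $T$.
For $q<\infty$ it is Hardy's inequality. Indeed,
$$
T(|x|)\le\int_{|x|}^R|h'(\tau)|\frac{d\tau}\tau=\int_1^\infty g(\lambda x)\frac{d\lambda}\lambda,
$$
and by Minkowski's inequality the $L^{q,\theta}$ norm of the last integral is at most
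$$
C\|g\|_{L^{q,\theta}}\int_1^\infty\lambda^{-\frac Nq-1}\,d\lambda\le C\|g\|_{L^{q,\theta}}.\qquad\Box
$$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Theorem:1.1}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\bf Proof of Theorem~\ref{Theorem:1.1}.}
Let $t>0$ and $\phi\in C_c(\R^N)$ with $\|\phi\|_{L^{p,\sigma}}=1$, and keep the notation \eqref{eq:3.1}.
If $M=\infty$, there is nothing to prove. Otherwise,
$$
\|\nabla^\ell u_j\|_{L^{q,\theta}(B_R)}
\le CMR^{-2j}\left(\frac{\|\nabla^\ell h\|_{L^{q,\theta}(B_R)}}{h(R)}+R^{\frac Nq-\ell}\right).
$$
For $\ell=0$ this follows directly from Proposition~\ref{Proposition:3.1}~(b).
For $\ell=1$, the same assertion shows that $h(R)R^{2j}u_j/(CM)$ satisfies the hypotheses of
Proposition~\ref{Proposition:4.1}, and we apply \eqref{eq:4.2}.
By Proposition~\ref{Proposition:3.1}~(a), the same bound holds with $B_R$ on the left replaced by $\R^N\setminus B_R$.
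Adding the two bounds and substituting the values of $M$ and $R$, we obtain \eqref{eq:1.2}.
$\Box$
\vspace{5pt}

\noindent
{\bf Proof of Corollary~\ref{Corollary:1.1}.}
Take $j=\ell=0$ in \eqref{eq:1.2}.
By \eqref{eq:2.5}, the term $t^{N/(2q)}$ is at most $C\|h\|_{L^{q,\theta}(B_{\sqrt t})}/h(\sqrt t)$.
$\Box$

\end{document}
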